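\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\chat}{{\hat c}}
\newcommand{\muhat}{{\hat\mu}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\QED}{\hfill$\blacksquare$}

\title{From Hyperbolic to Parabolic Parameters\\ along Arbitrary Paths}
\author{Claude}
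\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chat$ be a parabolic parameter with $q$ petals on the boundary of a
hyperbolic component $\X$ of the Mandelbrot set. Chen and Kawahira bounded
the speed of the holomorphic motion of the Julia set when $c\in\X$ tends to
$\chat$ radially. We remove the radial condition and find the exact order.
If $P(c)$ is the Poisson kernel of $\X$ with pole at $\chat$, then the
maximal speed is $O\big((1+P(c))^{-1/q}/\dist(c,\partial\X)\big)$ on all of
$\X$, and a matching lower bound holds throughout a horodisk. The distance
from the motion to its radial limit is comparable to $(1+P(c))^{-1/q}$ on
all of $\X$.

We deduce these results from two-sided estimates for rational maps. The
estimate of the distance holds for every small perturbation of every
parabolic rational map.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

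\paragraph{Hyperbolic components.}
Let $f_c(z)=z^2+c$, and let $\X$ be a hyperbolic component of the Mandelbrot
set. The multiplier $\mu$ of the attracting cycle of $f_c$ is a conformal
coordinate on $\X$. Its inverse $\Phi:\D\to\X$ extends to a homeomorphism of
the closures \cite{DH,Mi1}. We always write $c=\Phi(\mu)$, and we put
$c_0:=\Phi(0)$.

\paragraph{Holomorphic motion of the Julia sets.}
Over $\X$ there are unique conjugacies $\Psi_c:J(f_{c_0})\to J(f_c)$ that
depend holomorphically on $c$ and satisfy $\Psi_{c_0}=\id$ \cite{MSS}. We
study the maximal speed
$$
V(c):=\sup_{z\in J(f_{c_0})}\Big|\frac{d}{dc}\Psi_c(z)\Big|.
$$

\paragraph{Parabolic parameters and horodisks.}
Fix a root of unity $\muhat$ and let $\chat:=\Phi(\muhat)$. The map $f_\chat$
has a parabolic cycle. Its multiplier is a primitive $q$-th root of unity,
where $q$ is the number of petals at each point of the cycle. Put
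$Q:=\max\{2,q\}$ and
$$
P(c):=\frac{1-|\mu|^2}{|\mu-\muhat|^2},\qquad
A(c):=\frac{|\mu-\muhat|}{1-|\mu|^2}.
$$
The sets $\{P\ge P_0\}$ are the {\it horodisks} at $\chat$. The parameter $c$
tends to $\chat$ {\it radially}, or along a thick internal ray, if $A(c)$
stays bounded. It does so {\it horocyclically} if $P(c)\to\infty$. Chen and
Kawahira \cite[Theorems 1.1 and 1.2]{CK1} proved that for radial approach
\begin{equation}\label{eq_CK}
V(c)=O\big(|c-\chat|^{1/Q-1}\big),
\end{equation}
and that $\Psi_c$ converges with error $O(|c-\chat|^{1/Q})$.

\paragraph{Main results.}
Our main theorem has no access condition and gives the exact order of $V$.
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if
also $Y\lesssim X$.

\begin{thm}[Main Theorem]\label{thm_main}
For every $c\in\X$,
$$
V(c)\lesssim\frac{(1+P(c))^{-1/q}}{\dist(c,\partial\X)}.
$$
There is $P_0$ such that on the horodisk $\{P\ge P_0\}$,
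$$
V(c)\asymp\frac{P(c)^{-1/q}}{\dist(c,\partial\X)}
\asymp\frac{A(c)^{1+1/q}}{|c-\chat|^{1-1/Q}}.
$$
All constants depend only on $\X$ and $\chat$.
\end{thm}

For the motion itself, the two-sided estimate holds on the whole component.

\begin{thm}[Distance to the Limit]\label{thm_limit}
There is a continuous surjective semiconjugacy
$\Psi_\chat:J(f_{c_0})\to J(f_\chat)$ such that for every $c\in\X$,
$$
\sup_{J(f_{c_0})}|\Psi_c-\Psi_\chat|\asymp(1+P(c))^{-1/q}.
$$
In particular, the Hausdorff distance between $J(f_c)$ and $J(f_\chat)$ is
$O((1+P(c))^{-1/q})$.
\end{thm}

\begin{eg}[Tangential approach]
Let $c\to\chat$ along $1-|\mu|=|\mu-\muhat|^\alpha$ with $1<\alpha<2$. Then
$\Psi_c$ converges at the exact rate $|\mu-\muhat|^{(2-\alpha)/q}$. The speed
exceeds the bound \eqref{eq_CK} by the factor
$|\mu-\muhat|^{-(\alpha-1)(1+1/q)}$.
\end{eg}

\paragraph{Parabolic rational maps.}
We call a rational map $f_0$ of degree at least two {\it parabolic} if it has
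a parabolic cycle and each critical point lies in the basin of an attracting
or parabolic cycle. We normalize so that $\infty\notin J(f_0)$. Let $\Omega$
be the set of parabolic periodic points. Choose $\ell$ such that
$F_0:=f_0^\ell$ has the form
$$
F_0(z)=z+a_b(z-b)^{\nu_b+1}+\cdots,\qquad a_b\ne0,\quad\nu_b\ge1,
$$
at each $b\in\Omega$. The point $b$ is {\it nondegenerate} if $\nu_b$ equals
the order $q_b$ of its multiplier under $f_0$.

Let $f$ be a rational map of the same degree close to $f_0$, and let
$F:=f^\ell$. We measure $\|f-f_0\|$ in a fixed chart of the space of rational
maps. Near $b$, the {\it Buff form} of $F$ and its dual vector field are
$$
\omega=\frac{dz}{\chi(z)},\qquad
\chi(z):=\big(F(z)-z\big)\frac{\log F'(z)}{F'(z)-1}.
$$
At a simple fixed point of multiplier $\lambda$, the residue of $\omega$ is
$1/\log\lambda$.

Fix a small $R>0$. Let $d_b$ be the largest distance from $b$ of a fixed
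point of $F$ in the disk $\D(b,R)$. The {\it gate radius} $r_b(f)$ is the
supremum of $d_b$ and of all $\rho\in(d_b,R]$ such that some real-time
trajectory of $\chi$ contains a crosscut of $\D(b,\rho)$ with fixed points on
both sides. Put
$$
\e(f):=\|f-f_0\|+\max_{b\in\Omega}r_b(f),\qquad
\sh(f):=\inf_\eta\sup_{z\in J(f)}\dist(\eta(z),z).
$$
Here $\dist$ is spherical, and $\eta$ ranges over all maps
$J(f)\to J(f_0)$ with $\eta\circ f=f_0\circ\eta$. (A constant map onto a
fixed point in $J(f_0)$ is one of them.) So $\sh(f)$ measures how closely
orbits in $J(f)$ can be shadowed by orbits in $J(f_0)$.

If $b$ is nondegenerate, let $x_b$ be the periodic point of $f$ near $b$ with
the same period as $b$. When $q_b=1$ there are two such points, and we take
one whose multiplier has the larger modulus. Put
$$
s_b:=1/\log F'(x_b),\qquad h_b:=|\Re s_b|,
$$
with $h_b:=\infty$ if $F'(x_b)=1$.

\begin{thm}[Sharp Shadowing]\label{thm_shadow}
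Let $f_0$ be parabolic. For all $f$ in a neighborhood of $f_0$,
$$
\sh(f)\asymp\e(f).
$$
If $\e(f)$ is small enough, there is a continuous surjective semiconjugacy
$\eta_f:J(f)\to J(f_0)$ with $|\eta_f-\id|\lesssim\e(f)$. If every
$b\in\Omega$ is nondegenerate, then
\begin{equation}\label{eq_explicit}
\e(f)\asymp\|f-f_0\|+\max_{b\in\Omega}(1+h_b)^{-1/q_b}.
\end{equation}
\end{thm}

For degenerate points, Proposition \ref{prop_residue} bounds $\e(f)$ in terms
of residues. In the next theorem a dot denotes the derivative along a
holomorphic family through $f$, and $v$ is the velocity of the holomorphic
motion of $J(f)$.

\begin{thm}[Sharp Speed]\label{thm_speed}
Let $f_0$ be parabolic, with every $b\in\Omega$ nondegenerate. If $f$ is
hyperbolic and close enough to $f_0$, and all $h_b$ are large enough, then for
every direction $\dot f$,
$$
\sup_{J(f)}|v|\asymp\|\dot f\|+\max_{b\in\Omega}
\frac{|\dot s_b|}{h_b^{\,1+1/q_b}}.
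$$
\end{thm}

Without nondegeneracy we obtain an upper bound.

\begin{cor}\label{cor_speed}
Let $f_0$ be parabolic and let $\e>0$ be small enough. In a holomorphic family
of hyperbolic maps $f$ over $\D$ with $\e(f)\le\e$ throughout, we have
$\sup|v|\lesssim\e$ at the center of $\D$.
\end{cor}

\begin{remark}~
\begin{itemize}
\item Theorem \ref{thm_main} contains \eqref{eq_CK} and shows that it is
optimal for every $\X$ and $\chat$. For real $c\nearrow1/4$, optimality was
shown in \cite{CK2}. Within the horodisk, \eqref{eq_CK} holds along a sequence
tending to $\chat$ only if the sequence is radial.
\item The lower bound for $V$ cannot hold for all $c\in\X$ near $\chat$. Other
parabolic parameters of $\partial\X$ accumulate at $\chat$, and
$V(c)\dist(c,\partial\X)$ tends to $0$ radially at each of them.
\item Convergence of Julia sets under horocyclic perturbation is due to
McMullen \cite{Mc}, and semiconjugacies were constructed by Kawahira \cite{K}.
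Buff and Tan \cite{BT} obtained convergence under a stability condition on a
polynomial vector field. Wang \cite{W} recently proved that horocyclic
convergence is necessary for generic perturbations. These results are
qualitative, and the new content here is the two-sided rates. Oudkerk's example
$z+z^4+1/n$ (see \cite{O,W}) shows that at a degenerate point, horocyclic
convergence of the individual multipliers is not enough.
\item The form $\omega$ is due to Buff and is studied by Petersen and Zakeri
\cite{PZ}. Comparing near-parabolic orbits with a flow, and reading the width
of a gate from a sum of residues, are ideas from \cite{DES,O,BT}. The blocks of
Lemma B play the role of the S-cycles of \cite{CK1}.
\item We do not treat critical points in $J(f_0)$, the dependence of the
constants on $\chat$, or lower bounds for the speed at degenerate points.
\end{itemize}
\end{remark}

\paragraph{Structure of the paper.}
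Section \ref{sec_local} sets up the local estimates. In Section \ref{sec_main}
we state Lemmas A, B and C, and deduce Theorems \ref{thm_speed} and
\ref{thm_main}. Section \ref{sec_flow} contains the key step, Lemma D: an
orbit follows a trajectory of $\chi$ with bounded delay for arbitrarily long
times, because the accumulated error is controlled by an area. Lemmas A, B and
C are proved in Sections \ref{sec_A}, \ref{sec_B} and \ref{sec_C}. The
remaining results are proved in Section \ref{sec_last}.

\section{Buff forms and the gate radius}\label{sec_local}

\paragraph{Notation.}
We write $\D(\rho):=\D(0,\rho)$. Implicit constants never depend on the
perturbation or on the number of iterates. In local arguments we fix
$b\in\Omega$, move it to $0$, and drop the subscript $b$.

Choose a small $R_0$ such that $|F_0'-1|<1/10$ on $\overline{\D(4R_0)}$ and
$0$ is the only fixed point there. Let $\cN$ be a small ball about $F_0$ in
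the space of bounded holomorphic functions on $\D(4R_0)$. The objects
$\omega,\chi,d,r$ make sense for every $F\in\cN$. Put $\Delta:=F-\id$, and let
$G$ be the local inverse of $F$. We fix radii $R_0\gg R\gg R_1$ in this order,
and shrink $\cN$ last.

\paragraph{The time of one step.}
The following proposition says that $F$ is the time-one map of $\chi$, up to a
coboundary and a quadratic error.

\begin{prop}\label{prop_time}
For $F\in\cN$ there is a holomorphic function $H$ on $\D(2R_0)$ with
$|H'|\lesssim1$ such that, for non-fixed $z\in\D(R_0)$,
$$
\int_{[z,F(z)]}\omega=1+H(F(z))-H(z)+O(|\Delta(z)|^2).
$$
The constants do not depend on $R$ or $R_1$.
\end{prop}

\paragraph{Proof.}
Let $\Theta(x):=x/\log(1+x)$, so that $\omega=\Theta(\Delta')\,dz/\Delta$. The
integral equals
\begin{equation}\label{eq_I}
I(z)=\int_0^1\frac{\Theta\big(\Delta'(z+\sigma\Delta(z))\big)}
{1+\sigma\int_0^1\Delta'(z+\sigma\sigma'\Delta(z))\,d\sigma'}\,d\sigma .
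\end{equation}
This function is holomorphic and uniformly bounded on $\D(3R_0)$. At a fixed
point where $\Delta'=x$, its value is
$\Theta(x)\int_0^1d\sigma/(1+\sigma x)=1$. So if all fixed points are simple,
$(I-1)/\Delta$ is holomorphic. It is uniformly bounded on $\D(5R_0/2)$ by the
maximum principle. Maps with simple fixed points are dense in $\cN$, so the
same holds for every $F\in\cN$. Take for $H$ a primitive of $(I-1)/\Delta$ and
apply Taylor's formula.\QED

\paragraph{Sectors.}
By Weierstrass preparation,
\begin{equation}\label{eq_prep}
F-\id=a\,\Pi\,e_+,\qquad G-\id=-a\,\Pi\,e_- .
\end{equation}
Here $\Pi$ is the monic polynomial of degree $\nu+1$ whose roots are the fixed
points, and $\Pi,e_\pm$ depend holomorphically on $F$. For small $R$ and $\cN$,
the functions $e_\pm$ and $F'$ are as close to $1$ as we wish on $\D(3R)$. In
particular $|\chi|\asymp|\Delta|\asymp|\Pi|$ there, and for $z\in\D(2R)$ the
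integrand in \eqref{eq_I} is within $1/100$ of $1$.

Put $w(z):=-1/(\nu az^\nu)$. There is $L\ge1$ such that for $z\ne0$ with
$Ld\le|z|\le2R$,
\begin{equation}\label{eq_w}
|w'(z)\chi(z)-1|\le\frac1{100},\qquad
|w(F^{\pm1}(z))-w(z)\mp1|\le\frac1{100}.
\end{equation}
The attracting and repelling sectors are the $\nu$ components of each of the
sets
$$
S^\pm:=\{z:0<|z|\le R,\ |\arg(\pm w(z))|\le\pi/4\}.
$$
We often use the following elementary fact.
\begin{itemize}
\item[(C)] Adding a number within $1/50$ of $1$ to a point of the cone
$|\arg w|\le\pi/4$ gives a point of the cone, and increases the modulus by an
amount between $1/2$ and $2$.
\end{itemize}
For instance, $F_0^{\pm1}$ preserves each component of $S^\pm$, and
$|F_0^{\pm n}|\lesssim n^{-1/\nu}$ there.

Replacing $(F,\omega,a)$ by $(G,-\omega,-a)$ exchanges $S^+$ and $S^-$. It
preserves $d$, $r$, the formula of Proposition \ref{prop_time},
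\eqref{eq_prep} and \eqref{eq_w}. We call this {\it time reversal}.

\paragraph{The Julia set near a parabolic point.}
Define
\begin{align*}
Y&:=\{R_1\le|z|\le2R_1,\ |\arg(-w)|\le\pi/6\},\\
Y'&:=\{R_1/2\le|z|\le3R_1,\ |\arg(-w)|\le\pi/5\}\subset S^-.
\end{align*}
By the Leau--Fatou flower theorem \cite[\S10]{Mi2}, for small $R$ we have
\begin{equation}\label{eq_J}
J(f_0)\cap\overline{\D(R)}\subset\{0\}\cup\{|\arg(-w)|\le\pi/8\},
\end{equation}
and $J(f_0)$ accumulates at $0$ in each component of $S^-$. Iterating forward,
we see that $J(f_0)$ meets the interior of each component of $Y$. Repelling
periodic points are dense in $J(f_0)$ and persist. Hence {\it $J(f)$ meets each
component of $Y$ for all $f$ near $f_0$.}

\paragraph{Residues.}
The gate radius can be bounded without solving the differential equation.

\begin{prop}\label{prop_residue}
Let $h_*$ be the minimum of $|\Re\sum_{x\in S}\Res_x\omega|$ over the nonempty
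proper subsets $S$ of the set of fixed points of $F\in\cN$ (with $h_*=\infty$
if there is none). Then
$$
r\lesssim d+h_*^{-1/\nu},\qquad d\lesssim\|F-F_0\|+h_*^{-1/\nu}.
$$
\end{prop}

\paragraph{Proof.}
Suppose that a trajectory contains a separating crosscut of $\D(\rho)$ with
$\rho\ge Ld$. Close it up by an arc of the circle $|z|=\rho$. The integral of
$\omega$ is real along the trajectory and is $O(\rho^{-\nu})$ along the arc.
The residue theorem gives $h_*\lesssim\rho^{-\nu}$, which proves the first
inequality.

Suppose that the set of fixed points has diameter $\delta>0$. Some circle of
radius less than $\delta$, centered at an endpoint of a diameter, stays at
distance at least $\delta/(2\nu)$ from all fixed points. It encloses a nonempty
proper subset, so $h_*\lesssim\delta^{-\nu}$. The barycenter of the roots of
$\Pi$ is $O(\|F-F_0\|)$, and the second inequality follows.\QED

\paragraph{The nondegenerate case.}
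Suppose that $b$ has period $p$ and multiplier $\hat\lambda$ of order $q=\nu$.
Put $j:=\ell/p$. Translate $x_b$ to the origin, so that $f^p$ becomes
$$
g(z)=\hat\lambda e^{t/j}z+z^2u(z).
$$
We regard the small number $t$ and the bounded holomorphic function $u$, close
to its value for $f_0$, as independent parameters. Write $F_{t,u}:=g^j\in\cN$,
with local inverse $G_{t,u}$. Then $F_{t,u}'(0)=e^t$, and we put $s:=1/t$ and
$h:=|\Re s|$.

When $t=0$, the multiplicity of the fixed point $0$ of $F_{t,u}$ is at least
$2$, at most $q+1$, and congruent to $1$ modulo $q$. So it equals $q+1$.
Therefore
$$
\Pi(z)=z\,(z^q+t\kappa(z)),
$$
where $\kappa$ is a polynomial of degree less than $q$ that is holomorphic in
$(t,u)$. Computing $F_{t,u}'(0)$ shows that $\kappa(0)$ is close to $1/a$, so
we may assume $|a\kappa-1|\le1/100$ on $\D(3R)$.

For $t\ne0$ the nonzero fixed points lie near the vertices of a regular
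$q$-gon of size $\asymp|t|^{1/q}$. The map $g$ permutes them cyclically, so
$\omega$ has the same residue $B$ at each of them. Hence
\begin{equation}\label{eq_omega}
\omega=B\,\frac{d\xi}{\xi}+\beta\,\frac{dz}{z}+dH_1,\qquad
\xi:=1+\frac{t\kappa(z)}{z^q},\qquad\beta:=s+qB .
\end{equation}
Both $\beta$ and $H_1'$ are Cauchy integrals of $\omega$ over $|z|=2R_0$. So
they are bounded and holomorphic in $t$, including at $t=0$, for
$z\in\D(R_0)$.

Every nonempty proper subset of the fixed points has total residue
$\pm(k/q)s+O(1)$ with $1\le k\le q$. Since $|t|\lesssim(1+h)^{-1}$,
Proposition \ref{prop_residue} gives
\begin{equation}\label{eq_r}
r(F_{t,u})\lesssim(1+h)^{-1/q}.
\end{equation}
Applied to the untranslated map, it also gives the inequality $\lesssim$ in
\eqref{eq_explicit}.

\section{Proof of the main theorem assuming three lemmas}\label{sec_main}

The first two lemmas allow arbitrary multiplicities.

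\paragraph{Lemma A {\normalfont(Local Shadowing)}.}
{\it There is a constant $L_{\rm A}$ with the following property. Let
$F,\tilde F\in\cN$ and $\e>0$ satisfy
$\|F-\tilde F\|,\,r(F),\,r(\tilde F)\le\e$. If $y\in S^\pm$ and
$|y|\ge L_{\rm A}\e$, then for all $n\ge0$,
$$
|F^{\pm n}(y)|\le2|y|,\qquad|F^{\pm n}(y)-\tilde F^{\pm n}(y)|\lesssim\e,
$$
and $\sum_{n\ge0}|\Delta(F^{\pm n}(y))|^2\lesssim1$.}

\paragraph{Lemma B {\normalfont(Blocks Expand Uniformly)}.}
{\it There are $\delta,K_{\rm B}>0$ such that the following holds when
$\e=\e(f)$ is small enough. The set $J(f)$ lies in the $\delta$-neighborhood of
$J(f_0)$. For each $x\in J(f)$ whose orbit $x_n=F^n(x)$ is dense in $J(f)$,
there are $N\ge1$ and successive inverse branches $\varphi_k$ of $F^k$ and
$\varphi_k^0$ of $F_0^k$ $(0\le k\le N)$ on $\D(x_N,\delta)$ such that
$\varphi_N(x_N)=x$ and
$$
|\varphi_k-\varphi_k^0|\le K_{\rm B}\e,\qquad
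|(\varphi_k^0)'|\le K_{\rm B},\qquad|(\varphi_N^0)'|\le1/2 .
$$
Moreover $\varphi_N=\phi\circ G^n$, where $\phi$ is an inverse branch of $F^m$
with $m\le K_{\rm B}$. Either $n=0$, or $G$ is the local inverse at some
$b\in\Omega$ and $x_N\in Y_b$.}

\paragraph{Lemma C {\normalfont(First Return)}.}
{\it In the nondegenerate case, for every $y\in Y'$ and every small $t\ne0$
there is $n\asymp1/|t|$ such that $|G_{t,u}^n(y)|\gtrsim(1+h)^{-1/q}$. If $h$
is large enough, then also $|\partial_sG_{t,u}^n(y)|\gtrsim h^{-1-1/q}$.}

\paragraph{Proof of Theorem \ref{thm_speed} assuming Lemmas A, B and C.}
Put $V:=\sup_{J(f)}|v|$ and $M:=\max_bh_b^{-1-1/q_b}|\dot s_b|$. By the
inequality $\lesssim$ in \eqref{eq_explicit}, $\e(f)$ is small.

Fix $b$ and $y\in Y_b$. We have $G^n(y)=x_b+G_{t,u}^n(y-x_b)$ and
$\|\dot u\|\lesssim\|\dot f\|+|\dot x_b|$. By Lemma A and \eqref{eq_r}, the map
$G_{t,u}^n$ is uniformly bounded on $Y'$ as $u$ ranges over a fixed ball.
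Cauchy's estimate bounds its derivatives in $y$ and $u$. Thus
\begin{equation}\label{eq_Gdot}
\big|(G^n)^{\displaystyle\cdot}(y)-\dot s_b\,\partial_sG_{t,u}^n(y-x_b)\big|
\lesssim\|\dot f\|+|\dot x_b|.
\end{equation}
If $|1/t'-s|<h/2$, then Lemma A applies to $F_{t,u}$ and $F_{t',u}$ with
$\e\asymp h^{-1/q}$. Cauchy's estimate on this disk in the $s$-plane gives
\begin{equation}\label{eq_Gs}
|\partial_sG_{t,u}^n(y-x_b)|\lesssim h^{-1-1/q}.
\end{equation}

Next we claim that
\begin{equation}\label{eq_xdot}
|\dot x_b|\lesssim\|\dot f\|+\min\{M,V\}.
\end{equation}
For $q\ge2$ the implicit function theorem gives
$|\dot x_b|\lesssim\|\dot f\|$. For $q=1$ the multiplier $\lambda=e^{t/j}$
satisfies $\dot\lambda=(f^p)''(x_b)\dot x_b+O(\|\dot f\|)$, where
$|(f^p)''(x_b)|\asymp1$. Also
$|\dot\lambda|\asymp|t|^2|\dot s_b|\le h^{-2}|\dot s_b|\le M$. Since $s+B$ is
bounded and $h$ is large, $x_b$ is repelling, so $|\dot x_b|\le V$. This proves
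\eqref{eq_xdot}.

For the upper bound, take $x$ as in Lemma B. Equivariance of the motion gives
$$
v(x)=\dot\varphi_N(x_N)+\varphi_N'(x_N)\,v(x_N).
$$
By Cauchy's estimate, $|\varphi_N'(x_N)|\le1/2+K_{\rm B}\e/\delta\le3/4$. By
\eqref{eq_Gdot}--\eqref{eq_xdot} and the bound on $m$, we have
$|\dot\varphi_N(x_N)|\lesssim\|\dot f\|+M$. Such points $x$ are dense and $v$
is continuous. Hence $V\le3V/4+O(\|\dot f\|+M)$, as required.

For the lower bound, note that $\dot f=v\circ f-f'v$ on $J(f)$. A tangent
vector to the space of rational maps is determined by its values at
$2\deg f_0+1$ points. Using persistent repelling periodic points as these
points, we get $\|\dot f\|\lesssim V$. Now take $y\in Y_b\cap J(f)$. Then
$$
(G^n)^{\displaystyle\cdot}(y)=v(G^n(y))-(G^n)'(y)\,v(y)=O(V)
$$
for every $n$. Choosing $n$ by Lemma C and using \eqref{eq_Gdot} and
\eqref{eq_xdot}, we obtain $M\lesssim V$.\QED

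\paragraph{Proof of the main theorem.}
Let $f_0=f_\chat$, let $p$ be the period of the parabolic cycle, and take
$\ell=pq$. We use the following facts from \cite{DH} and
\cite[Lemma 4.5 and \S6]{Mi1}; see also \cite[\S\S2 and 7]{CK1}.
\begin{itemize}
\item The parabolic cycle is unique and nondegenerate.
\item Near $\chat$, the parameter $c$ is a holomorphic function of the
multiplier of $x_b$, hence of $t$. This function has a simple critical point at
$t=0$ if $q=1$, and is univalent if $q\ge2$.
\item For $c\in\X$ near $\chat$, the attracting cycle contains $x_b$ if
$\muhat\ne1$. If $\muhat=1$, it contains the other $q$ fixed points of $F$
near $b$.
\end{itemize}
Accordingly, by \eqref{eq_omega},
$$
s=\frac1{q\log(\mu/\muhat)}\quad(\muhat\neq1),\qquad
s=\beta-\frac q{\log\mu}\quad(\muhat=1).
$$
In both cases $t$ and $\mu-\muhat$ are related by a local biholomorphism.
Since $\Re(1/\log\zeta)=-(1-|\zeta|^2)/(2|1-\zeta|^2)+O(1)$ near $\zeta=1$, we
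have near $\chat$
\begin{equation}\label{eq_hP}
1+h\asymp1+P,\qquad\Big|\frac{ds}{d\mu}\Big|\asymp\frac1{|\mu-\muhat|^2}
=\frac P{1-|\mu|^2},\qquad|\Phi'(\mu)|\lesssim1 .
\end{equation}
As $P\le2/|\mu-\muhat|$, the horodisks shrink to $\chat$. So for large $P_0$,
Theorem \ref{thm_speed} gives, on $\{P\ge P_0\}$,
\begin{equation}\label{eq_mu}
V(c)\,|\Phi'(\mu)|\asymp|\Phi'(\mu)|+\frac{P^{-1/q}}{1-|\mu|^2}
\asymp\frac{P^{-1/q}}{1-|\mu|^2}.
\end{equation}
The last step uses $P^{1/q}\le P\le4/(1-|\mu|^2)$. Outside this horodisk, the
Schwarz--Pick lemma and $|\Psi_c|\le2$ give
$V(c)|\Phi'(\mu)|\le2/(1-|\mu|^2)$.

By Koebe's theorem, $(1-|\mu|^2)|\Phi'(\mu)|\asymp\dist(c,\partial\X)$. This
proves the estimates involving $\dist(c,\partial\X)$. Finally, the right side
of \eqref{eq_mu} equals $A^{1+1/q}|\mu-\muhat|^{1/q-1}$. For $q\ge2$ we have
$|\Phi'|\asymp1$ and $|c-\chat|\asymp|\mu-\muhat|$. For $q=1$ we have
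$|\Phi'|\asymp|\mu-\muhat|\asymp|c-\chat|^{1/2}$. This gives the last
estimate.\QED

\section{Orbits and trajectories}\label{sec_flow}

Let $F\in\cN$ and $z\in S^+$ with $|z|\ge3Ld$. Let $\psi$ solve
$\psi'=\chi(\psi)$ with $\psi(0)=z$. By \eqref{eq_w} and (C), $|\psi(\tau)|$
decreases for real $\tau\ge0$ as long as it exceeds $Ld$. So $\psi$ enters
$\D(|z|/2)$ transversally at some time $\tau_1$. Let $T\in(\tau_1,\infty]$ be
the first later time at which $|\psi|=|z|/2$.

\paragraph{Lemma D.}
{\it
\begin{enumerate}[\rm(1)]
\item For all integers $0\le n\le T$ we have $|F^n(z)-\psi(n)|\le|z|/100$.
Moreover $\sum_{0\le n\le T}|\Delta(F^n(z))|^2\lesssim1$.
\item We have $T-\tau_1\gtrsim d^{-\nu}$, and $T=\infty$ if $d=0$.
\item There is $L_{\rm D}\ge3L$ such that $|z|\ge L_{\rm D}\,r$ implies
$T=\infty$.
\end{enumerate}
The same holds after time reversal.}

\paragraph{Proof.}
(1) On $\D(2|z|)$ we have $|\chi|\lesssim|z|^{\nu+1}$. As $R$ is small, the
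flow for complex time of modulus at most $5$ moves each point of
$\overline{\D(|z|)}$ by at most $|z|/100$. So $\psi$ is holomorphic on the
$5$-neighborhood of $[0,T]$, with values in $\D(2R)$.

We claim that $\psi$ is injective on
$$
\Sigma:=\{W:-2<\Re W<T+2,\ |\Im W|<2\}.
$$
Suppose that $\psi(W)=\psi(W')$ with $\Re W\le\Re W'$. Flowing for time
$-\Re W$, we get $\psi(i\Im W)=\psi(W'')$, where $W'':=W'-\Re W$. This value
has modulus at least $0.99|z|$. If $\Re W''\ge\tau_1$, it would have modulus at
most $0.51|z|$. Hence $i\Im W$ and $W''$ both lie in the rectangle
$0\le\Re W\le\tau_1$, $|\Im W|<2$. On this rectangle $|\psi|\ge Ld$, so
$|(w\circ\psi)'-1|\le1/100$ and $w\circ\psi$ is injective. Thus $W=W'$, which
proves the claim.

It follows that $\iint_\Sigma|\psi'|^2\le4\pi R^2$. Let $W_0,\dots,W_n$ be any
points with $|W_k-k|\le1/2$, where $n\le T$. The disks $\D(W_k,1)$ lie in
$\Sigma$ and cover each point at most three times. The mean value inequality
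gives
\begin{equation}\label{eq_area}
\sum_{k=0}^n|\chi(\psi(W_k))|^2=\sum_{k=0}^n|\psi'(W_k)|^2\le12R^2 .
\end{equation}

Put $z_k:=F^k(z)$. We show by induction that $z_k=\psi(W_k)$ with
$|W_k-k|\le1/2$, starting from $W_0=0$. Suppose that this holds up to $n$, and
that $n+1\le T$. Along $[z_n,z_{n+1}]$ the partial integrals of $\omega$ have
modulus at most $1.01$, and $\psi$ inverts a primitive of $\omega$. Hence
$z_{n+1}=\psi(W_{n+1})$ with $W_{n+1}:=W_n+\int_{[z_n,z_{n+1}]}\omega$. By
Proposition \ref{prop_time} and \eqref{eq_area},
$$
W_{n+1}-(n+1)=H(z_{n+1})-H(z)+O\Big(\sum_{k\le n}|\Delta(z_k)|^2\Big)=O(R),
$$
with a constant independent of $R$. For small $R$ this has modulus at most
$1/2$. The induction is complete, and (1) follows.

(2) Before the trajectory can return, it must descend from radius $|z|/2$ to
radius $Ld$. By \eqref{eq_w} this takes time $\gtrsim d^{-\nu}$, because
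$|z|/2\ge3Ld/2$.

(3) Suppose that $|z|>2r$ and $T<\infty$. The arc $\psi([\tau_1,T])$ is a
crosscut of $\D(|z|/2)$. By the definition of $r$, one of its sides contains no
fixed point. By Cauchy's theorem, $T-\tau_1$ equals the integral of $\omega$
over an arc of the boundary circle, which is $O(|z|^{-\nu})$. Together with
(2), this gives $|z|\lesssim d\le r$.\QED

\section{Proof of Lemma A}\label{sec_A}

By time reversal we may take the sign $+$. Put $y_k:=F^k(y)$. Lemma D gives
$|y_k|\le2|y|$ and the bound on the sum whenever $y\in S^+$ and
$|y|\ge L_{\rm D}\e$. It remains to compare $F$ with $\tilde F$.

All roots of $\Pi$ and $\tilde\Pi$ have modulus at most $\e$. So
\eqref{eq_prep} gives
\begin{equation}\label{eq_diff}
|\tilde F(z)-F(z)|\lesssim\e|z|^\nu\qquad(\e\le|z|\le R).
\end{equation}
Take $L_{\rm A}\ge4L_{\rm D}$, and let $N$ be the largest integer such that
$|y_k|\ge L_{\rm A}\e$ for all $k\le N$. It is finite by \eqref{eq_w} and (C).
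Fix $n\le N$ and consider
$$
F_\sigma:=F+\sigma(\tilde F-F),\qquad\sigma\in\C,\quad
|\sigma|\le\alpha|y_n|/\e ,
$$
where $\alpha>0$ is a small constant. By \eqref{eq_diff}, on
$|y_n|/4\le|z|\le R$ we have $|F_\sigma-F|\lesssim\alpha|z|^{\nu+1}$. Hence
$|w(F_\sigma(z))-w(z)-1|\le1/50$ there. By (C) and induction, for $k\le n$ the
point $F_\sigma^k(y)$ lies in $S^+$ and
$$
|w(y)|+k/2\le|w(F_\sigma^k(y))|\le|w(y)|+2k .
$$
In particular $|y_k|/4\le|F_\sigma^k(y)|\le4|y_k|$, which keeps the orbit in
the required annulus.

The function $\sigma\mapsto F_\sigma^n(y)-y_n$ is therefore holomorphic,
bounded by $5|y_n|$, and zero at $\sigma=0$. Take $L_{\rm A}>1/\alpha$, so that
its domain contains $\sigma=1$. The Schwarz lemma gives
$|\tilde F^n(y)-y_n|\le5\e/\alpha$.

Finally, $y_N$ and $\tilde F^N(y)$ lie in $S^+$, with moduli between
$L_{\rm D}\e$ and $8L_{\rm A}\e$. By the first paragraph, both orbits stay in
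$\D(16L_{\rm A}\e)$ from time $N$ on. This proves the estimate for $n>N$.\QED

\section{Proof of Lemma B}\label{sec_B}

\paragraph{Location of the Julia set.}
Each point of the Fatou set of $f_0$ has a compact neighborhood that some
iterate of $F_0$ maps into a trapping neighborhood of an attracting cycle, or
into the interior of some $S_b^+$. If $\e(f)$ is small, the same iterate of $F$
does so too. The later iterates then form a normal family, by Lemma A in the
second case. By compactness:
\begin{itemize}
\item[(U)] Any given neighborhood of $J(f_0)$ contains $J(f)$ once $\e(f)$ is
small enough.
\end{itemize}
By (U) and compactness of $J(f_0)$, it suffices to construct the branches for
$x$ in a neighborhood $O$ of a given point $\hat x\in J(f_0)$, with constants
that may depend on $\hat x$.

\paragraph{The bounded part of a block.}
We choose an integer $m$ according to two cases.

(a) The orbit of $\hat x$ misses $\Omega$. By \eqref{eq_J} and \eqref{eq_w} it
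cannot converge to a point of $\Omega$, so it accumulates at a point of
$J(f_0)\setminus\Omega$. A disk about that point is disjoint from the
postcritical set. Every limit of inverse branches on a disk that meets the Julia
set is constant \cite[\S9.2]{B}. Hence we can choose $m\ge1$ with
$|(F_0^m)'(\hat x)|\ge4$.

(b) Otherwise choose $m\ge0$ with $F_0^m(\hat x)=b\in\Omega$.

In both cases put $\hat y:=F_0^m(\hat x)$ and
$\Lambda:=|(F_0^m)'(\hat x)|>0$. Choose $\delta_1>0$ such that the inverse
branch $\phi^0$ of $F_0^m$ with $\phi^0(\hat y)=\hat x$ is defined on
$\D(\hat y,3\delta_1)$, with $|(\phi^0)'|\le2/\Lambda$. For $f$ near $f_0$ it
continues to an inverse branch $\phi$ of $F^m$ on $\D(\hat y,2\delta_1)$, and
$$
|F^i\circ\phi-F_0^i\circ\phi^0|\lesssim\e\qquad(0\le i\le m).
$$
Take $O$ so small that $O\subset\phi(\D(\hat y,\delta_1))$ for all such $f$. In
case (a) the lemma now holds with $N=m$, $n=0$ and $\delta=\delta_1$.

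\paragraph{The parabolic passage.}
In case (b), choose $\delta$ such that the $2\delta$-neighborhood of $Y_b$ lies
in $Y_b'$. Let $G_0$ be the local inverse of $F_0$. On the $\delta$-neighborhood
of $Y_b$, both $|G_0^n-b|$ and, by Cauchy's estimate, $|(G_0^n)'|$ are
$O(n^{-1/\nu})$. Choose $n_0$ such that for $n\ge n_0$ they are at most
$\delta_1$ and $\Lambda/4$ respectively. Shrink $O$ so that
$F^{m+i}(O)\subset\D(b,R_1)$ for $0\le i\le n_0$ and all $f$ near $f_0$.

Let $x\in O\cap J(f)$ have a dense orbit. There is a first $n\ge0$ with
$|x_{m+n}-b|\ge R_1$. Then $n>n_0$, and $x_{m+n}\in Y_b$ by \eqref{eq_J} and
(U). Put $N:=m+n$ and
$$
\varphi_k:=G^k\quad(k\le n),\qquad
\varphi_k:=F^{N-k}\circ\phi\circ G^n\quad(n\le k\le N),
$$
and define $\varphi_k^0$ in the same way from $F_0$. By Lemma A,
$|G^k-G_0^k|\lesssim\e$ on $\D(x_N,\delta)$. In particular $G^n$ maps this disk
into the domain of $\phi$. The three estimates follow, the last one from
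$(2/\Lambda)(\Lambda/4)=1/2$.\QED

\section{Proof of Lemma C}\label{sec_C}

Put $z_k:=G_{t,u}^k(y)$, and let $\Gamma$ be the polygonal path through these
points. Let $h_0\ge6q$ be a large constant, and put
$$
h':=\max\{h,h_0\},\qquad\gamma:=h'|t|.
$$
For small $t$ we have $\gamma\le1$.

\paragraph{A logarithmic coordinate.}
Let $U$ be the continuous branch of $\log\xi$ along $\Gamma$ with
$U_0=O(|t|)$; the subscript $k$ denotes the value at $z_k$. Put $W:=-BU$. Since
$-B=(1-\beta t)/(qt)$, the value $W_0$ is close to $-a\kappa(y)w(y)$. Hence
$|\arg W_0|\le\pi/4$ and $|W_0|\asymp R_1^{-q}$. By \eqref{eq_omega},
\begin{equation}\label{eq_dW}
dW=-\omega+\beta\,dz/z+dH_1 .
\end{equation}
Parametrize each edge of $\Gamma$ by $[0,1]$. As long as $\Gamma$ stays in
$\D(R)$, the last two terms contribute $O(R^q+|t|)$ to the derivative of $W$,
because $|\Delta(z)/z|\lesssim|z|^q+|t|$. So this derivative is within $1/50$
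of $1$. By (C), $W$ stays in the cone $|\arg W|\le\pi/4$. On each edge $|U|$
increases by an amount that is $\asymp|t|$ and at most $3q|t|\le\gamma/2$.

We stop at the first index $n$ with $|U_n|\ge2\pi-\gamma$. Up to that point
$|U|\le2\pi-\gamma/2$. Put $E(U):=(e^U-1)/U$. The definition of $\xi$ gives
\begin{equation}\label{eq_zq}
z^{-q}=\frac{e^U-1}{t\kappa}=\frac{qW\,E(U)}{(1-\beta t)\kappa}.
\end{equation}
On $|U|\le2\pi$, the function $E$ is the product of $1+U^2/(4\pi^2)$ and a
zero-free holomorphic function. So $|E(U)|\gtrsim2\pi-|U|$, and $\arg E$ is
bounded on $|U|<2\pi$. Therefore
$$
|z|^{-q}\gtrsim\min\{|W|,(2\pi-|U|)/|t|\}\ge\min\{|W_0|,h_0/2\}
$$
along $\Gamma$, with a constant independent of $R_1$ and $h_0$. We fix $R_1$ so
small and $h_0$ so large that this forces $|z|\le R/2$. By continuity, $\Gamma$
does not leave $\D(R)$ before the stopping time. Hence $n$ is well defined, and
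$n\asymp|W_n|\asymp1/|t|$.

The same inequality gives $|z_k|^{-q}\gtrsim1+\min\{k,n-k\}$, so
$$
\sum_{k\le n}|\Delta(z_k)|^2\lesssim\sum_{k\le n}\big(|z_k|^{2q}+|t|^2\big)
\lesssim1 .
$$

\paragraph{The size of the return.}
Put $\rho:=|z_n|^{-q}$, and let $\Gamma$ now end at $z_n$. By \eqref{eq_zq},
the argument of $z$ changes by a bounded amount along $\Gamma$. Thus
$|\int_\Gamma dz/z|\lesssim\log\rho$. Proposition \ref{prop_time} gives
$\int_\Gamma\omega=-n+O(1)$. So \eqref{eq_dW} yields
$|\Im W_n|\lesssim\log\rho$. Since $U_n=qtW_n/(1-\beta t)$ and
$|\Re t|=h|t|^2$, we get
$$
|\Re U_n|\lesssim\gamma+|t|\log\rho .
$$
Also $2\pi-\gamma\le|U_n|\le2\pi$. Hence $U_n$ lies within
$O(\gamma+|t|\log\rho)$ of $2\pi i$ or $-2\pi i$. By \eqref{eq_zq},
$\rho\lesssim h'+\log\rho$. Thus $\rho\lesssim h'$, which is the first
assertion.

\paragraph{The derivative.}
Now let $h$ be large, so that $h'=h$. Keep $n$, $y$ and $u$ fixed, and let $s$
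vary in the disk of radius $h/2$ about its given value. By Lemma A,
\eqref{eq_r} and Proposition \ref{prop_time}, the holomorphic function
$$
Z(s):=n+\int_\Gamma\omega
=n+B(U_n-U_0)+\beta\int_\Gamma\frac{dz}z+H_1(z_n)-H_1(y)
$$
is uniformly bounded on this disk. So $Z'(s)=O(1/h)$ at the center.

The dependence on $z_n$ contributes $\partial_sz_n/\chi(z_n)$ to $Z'$. For the
other terms we use $\partial_s=-t^2\partial_t$. At fixed $z$,
$$
\partial_sB=-\frac1q+O(t^2),\qquad
B\,\frac{\partial_s\xi}{\xi}=\frac{1-e^{-U}}q\,(1+O(t)),
$$
and $\partial_s\beta$ and $\partial_sH_1$ are $O(t^2)$. Recall that
$U_0=O(|t|)$, that $\log\rho\lesssim\log h$, and that $|t|\le1/h$. We obtain
\begin{equation}\label{eq_dz}
\frac{\partial_sz_n}{\chi(z_n)}=\frac{e^{-U_n}-1+U_n}q+O(1/h).
\end{equation}

The function $e^{-U}-1+U$ has no zero with $0<|U|\le2\pi$. Indeed, its only
real zero is $0$. A zero $U=x+i\theta$ with $\theta\ne0$ satisfies
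$$
e^x=\frac{\sin\theta}\theta,\qquad1-x=\theta\cot\theta .
$$
The first equation excludes $\pi\le|\theta|\le2\pi$. For $0<|\theta|<\pi$, the
first gives $x<0$ and the second gives $x>0$.

Since $2\pi-1\le|U_n|\le2\pi$, the right side of \eqref{eq_dz} is bounded away
from zero for large $h$. Finally,
$$
|\chi(z_n)|\asymp|z_n|^{q+1}|e^{U_n}|\gtrsim h^{-1-1/q}.
$$
This proves the second assertion.\QED

\section{Proofs of Theorems \ref{thm_limit} and \ref{thm_shadow}}
\label{sec_last}

We use the theorem of Denker and Urba\'nski \cite{DU} that a rational map with
no critical point in its Julia set is expansive there. So there is
$\delta_0>0$ such that two $F_0$-orbits in $J(f_0)$ that stay within $\delta_0$
of each other coincide.

\paragraph{Theorem \ref{thm_shadow}: the upper bound.}
Since $\sh(f)$ is bounded, we may assume that $\e=\e(f)$ is small. Let
$x\in J(f)$ have a dense $F$-orbit $x_n$. Repeated use of Lemma B cuts the
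orbit into blocks with endpoints $0=N_0<N_1<\cdots$.

Pick a point of $J(f_0)$ within $\delta$ of $x_{N_i}$, and pull it back through
the blocks by the branches $\varphi^0_k$. Across one block, an error
$\vartheta<\delta$ becomes at most $\vartheta/2+K_{\rm B}\e<\delta$. Inside the
block it is at most $K_{\rm B}(\vartheta+\e)$. Let $i\to\infty$ along a
subsequence. We obtain a point $\eta_f(x)\in J(f_0)$ with
\begin{equation}\label{eq_shadow}
|F_0^n(\eta_f(x))-F^n(x)|\le K\e\qquad(n\ge0),
\end{equation}
where $K$ is a constant. By density and compactness, such a point exists for
every $x\in J(f)$. It is unique by expansivity, so $\eta_f$ has a closed graph
and is continuous. The $F_0$-orbit of $f_0(\eta_f(x))$ stays within $O(\e)$ of
the $F$-orbit of $f(x)$. Expansivity therefore gives
$\eta_f\circ f=f_0\circ\eta_f$.

To see that $\eta_f$ is onto, let $f_0(z')=\eta_f(x)$. The map $f_0$ is
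uniformly locally injective near $J(f_0)$. So there is $x'\in f^{-1}(x)$ with
$|x'-z'|\lesssim\e$. Then $\eta_f(x')$ and $z'$ are preimages of $\eta_f(x)$ at
distance $O(\e)$, so they coincide. The image of $\eta_f$ is thus nonempty,
closed and backward invariant. Hence it is $J(f_0)$.

\paragraph{Theorem \ref{thm_shadow}: the lower bound.}
Let $\eta:J(f)\to J(f_0)$ be any map with $\eta\circ f=f_0\circ\eta$, and put
$D:=\sup\dist(\eta(z),z)$. We must show $\e(f)\lesssim D$. We may assume that
$D$ is small, and then we may measure it in the Euclidean metric.

\medskip\noindent{\it Step 1: $\|f-f_0\|\lesssim D$.}
For $x\in J(f)$,
$$
|f(x)-f_0(x)|\le|f(x)-\eta(f(x))|+|f_0(\eta(x))-f_0(x)|\lesssim D .
$$
Evaluation at $2\deg f_0+1$ persistent repelling periodic points is uniformly
bi-Lipschitz near $f_0$, which gives the claim. In particular, we may assume
$D>0$.

\medskip
Now work near one point $b=0$ of $\Omega$. For $y\in Y\cap J(f)$ put
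$x_n:=G^n(y)$ and $z_n:=\eta(x_n)$. Since $F_0$ is injective near $0$,
induction shows that all $x_n$ are defined and
\begin{equation}\label{eq_pair}
z_n=G_0^n(z_0)\in S^-,\qquad|x_n-z_n|\le D .
\end{equation}

\noindent{\it Step 2: $d\lesssim D$.}
Otherwise there is a sequence of pairs $(f,\eta)$ with $D/d\to0$. By Step 1,
$f\to f_0$ and $d\to0$. Along a subsequence,
$\Delta(d\zeta)/d^{\nu+1}\to a\Pi_*(\zeta)$ locally uniformly. Here $\Pi_*$ is
monic of degree $\nu+1$ and has a root on the unit circle.

Let $n$ be the first index with $|z_n|\le d$. Along a further subsequence, as
$kd^\nu\to\tau\in[0,1]$, the points $z_{n+k}/d$ converge to $\zeta(\tau)$, where
$\zeta'=-a\zeta^{\nu+1}$ and $|\zeta(0)|=1$. By \eqref{eq_pair}, the points
$x_{n+k}/d$ have the same limit. Summing $x_k-x_{k+1}=\Delta(x_{k+1})$ and
passing to the limit gives
$$
\zeta(0)-\zeta(\tau)=\int_0^\tau a\Pi_*(\zeta(\tau'))\,d\tau' .
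$$
So $\Pi_*(\zeta)=\zeta^{\nu+1}$ on an arc, and hence identically. This is a
contradiction.

\medskip\noindent{\it Step 3: $r\lesssim D$.}
Suppose that $r>MD$, where $M$ is a large constant. By Step 2, some trajectory
contains a separating crosscut $\Gamma$ of a disk $\D(\rho_1)$ with
$MD<\rho_1\le R$. Put $\rho:=\sqrt M\,D$. Then $\rho$, $\rho/\rho_1$, $D/\rho$
and $d/\rho$ are all as small as we wish.

Follow $\Gamma$ backward from its terminal point. Since it separates the fixed
points, it reaches the circle of radius $\rho$, first at a point $z'$. By
\eqref{eq_w}, $|\arg(-w(z'))|\le1/50$. Take $y\in Y\cap J(f)$ in the component
of $S^-$ that contains $z'$. Let $n$ be the first index with $|z_n|\le\rho$,
and put $z:=x_n$. By \eqref{eq_w} we also have $|\arg(-w(z_n))|\le1/50$. So $z$
and $z'$ lie in the same sector and
\begin{equation}\label{eq_close}
|w(z')-w(z)|\le|w(z)|/10 .
\end{equation}

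Let $\psi$ be the trajectory of $-\chi$ from $z$, and apply Lemma D after time
reversal. Suppose that $T<\infty$, and put $k:=\lfloor T\rfloor$. Part (1)
gives $|x_{n+k}|\ge\rho/3$. But part (2) and \eqref{eq_pair} give
$$
|x_{n+k}|\lesssim k^{-1/\nu}+D\lesssim d+D ,
$$
which is much smaller than $\rho$. Hence $T=\infty$, and
$|\psi(\tau)|\le|z|$ for all $\tau\ge0$.

By \eqref{eq_w}, the flow for complex time of modulus at most $|w(z)|/5$ maps
$\overline{\D(|z|)}$ into $\D(2|z|)$. By \eqref{eq_w}, \eqref{eq_close} and
Rouch\'e's theorem, $z'=\psi(W)$ for some $W$ with $|W|<|w(z)|/5$. So the
backward trajectory $\tau\mapsto\psi(\tau+W)$ of $z'$ stays in $\D(2|z|)$
forever. But it must reach the initial point of $\Gamma$, which has modulus
$\rho_1>2|z|$. This contradiction completes the proof that
$\sh(f)\asymp\e(f)$.

\paragraph{Theorem \ref{thm_shadow}: the nondegenerate case.}
The inequality $\lesssim$ in \eqref{eq_explicit} was proved in Section
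\ref{sec_local}. For the converse we may assume that $\e=\e(f)$ is small and
$t\ne0$. We have $|x_b-b|\le\e$ and $|t|^{1/q}\lesssim d_b\le\e$. Take
$y\in Y_b$, and take $n\asymp1/|t|$ from Lemma C for the point $y-x_b$. Then
Lemma A gives
$$
(1+h_b)^{-1/q}\lesssim|G^n(y)-x_b|\lesssim|G_0^n(y)-b|+\e
\lesssim|t|^{1/q}+\e\lesssim\e .
$$
This proves \eqref{eq_explicit}.\QED

\paragraph{Proof of Corollary \ref{cor_speed}.}
Let $z(f)\in J(f)$ follow the holomorphic motion. The motion is equivariant and
uniformly continuous over compact sets of parameters. So for nearby parameters,
\eqref{eq_shadow} shows that the $F_0$-orbits of the points $\eta_f(z(f))$ stay
within $\delta_0$ of each other. Thus $\eta_f(z(f))$ is locally constant, hence
constant. The holomorphic function $z(f)$ stays within $K\e$ of this constant,
and Cauchy's estimate applies.\QED

\paragraph{Proof of Theorem \ref{thm_limit}.}
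Let $f_0=f_\chat$. Near $\chat$ we have
$|c-\chat|\lesssim|\mu-\muhat|\lesssim(1+P)^{-1}$. So \eqref{eq_hP} and Theorem
\ref{thm_shadow} give
\begin{equation}\label{eq_final}
\sh(f_c)\asymp\e(f_c)\asymp(1+P(c))^{-1/q}
\end{equation}
for all $c\in\X$ near $\chat$.

On a small horodisk, the map $\Psi_\chat:=\eta_{f_c}\circ\Psi_c$ does not
depend on $c$, by the argument just given. It is a continuous surjective
semiconjugacy, and $|\Psi_c-\Psi_\chat|\lesssim(1+P(c))^{-1/q}$ there. Outside
the horodisk the same bound follows from $|\Psi_c-\Psi_\chat|\le4$.

For every $c\in\X$, the map $\Psi_\chat\circ\Psi_c^{-1}$ is admissible in the
definition of $\sh(f_c)$. So \eqref{eq_final} gives the lower bound near
$\chat$. Away from $\chat$, subtract the equations
$\Psi_c\circ f_{c_0}=\Psi_c^2+c$ and
$\Psi_\chat\circ f_{c_0}=\Psi_\chat^2+\chat$. This gives
$|c-\chat|\le5\sup|\Psi_c-\Psi_\chat|$, which is the lower bound there.\QED

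\begin{thebibliography}{MSS}
\bibitem[B]{B} A.~F.~Beardon, {\it Iteration of Rational Functions},
Springer, 1991.
\bibitem[BT]{BT} X.~Buff and Tan Lei, Dynamical convergence and polynomial
vector fields, {\it J. Differential Geom.} {\bf 77} (2007), 1--41.
\bibitem[CK1]{CK1} Y.-C.~Chen and T.~Kawahira, From hyperbolic to parabolic
parameters along internal rays, arXiv:2304.11231.
\bibitem[CK2]{CK2} Y.-C.~Chen and T.~Kawahira, Simple proofs for the derivative
estimates of the holomorphic motion near two boundary points of the Mandelbrot
set, arXiv:1808.08335.
\bibitem[DU]{DU} M.~Denker and M.~Urba\'nski, Hausdorff and conformal measures
on Julia sets with a rationally indifferent periodic point, {\it J. London
Math. Soc.} {\bf 43} (1991), 107--118.
\bibitem[DES]{DES} A.~Douady, F.~Estrada and P.~Sentenac, Champs de vecteurs
polynomiaux sur $\C$, unpublished manuscript.
\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, {\it \'Etude dynamique des
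polyn\^omes complexes I, II}, Publ. Math. d'Orsay, 1984--1985.
\bibitem[K]{K} T.~Kawahira, Semiconjugacies between the Julia sets of
geometrically finite rational maps, {\it Ergodic Theory Dynam. Systems}
{\bf 23} (2003), 1125--1152.
\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, On the dynamics of
rational maps, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 16} (1983), 193--217.
\bibitem[Mc]{Mc} C.~T.~McMullen, Hausdorff dimension and conformal dynamics II:
Geometrically finite rational maps, {\it Comment. Math. Helv.} {\bf 75} (2000),
535--593.
\bibitem[Mi1]{Mi1} J.~Milnor, Periodic orbits, external rays and the Mandelbrot
set: an expository account, {\it Ast\'erisque} {\bf 261} (2000), 277--333.
\bibitem[Mi2]{Mi2} J.~Milnor, {\it Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.
\bibitem[O]{O} R.~Oudkerk, The parabolic implosion: Lavaurs maps and strong
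convergence for rational maps, {\it Contemp. Math.} {\bf 303} (2002), 79--105.
\bibitem[PZ]{PZ} C.~L.~Petersen and S.~Zakeri, Buff forms and invariant curves
of near-parabolic maps, arXiv:2412.17125.
\bibitem[W]{W} X.~Wang, Continuity of Julia sets and invariant rays,
arXiv:2602.20588.
\end{thebibliography}

\end{document}
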